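\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ul}{u^{\mathrm L}}
\newcommand{\uf}{u^{\mathrm F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\FC}{\texttt{Find-Corners}}
\newcommand{\FU}{\texttt{Find-Utility}}

\title{Tight Regret Bounds in Bayesian Stackelberg Games\\ With Unknown Follower's Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a leader who repeatedly plays a Bayesian Stackelberg game, knows neither the payoffs nor the distribution of the follower's $K$ types, and observes the type and its best response after each round. For $m$ leader actions, $n$ follower actions and $L$-bit payoffs, we give an algorithm whose expected regret over $T$ rounds is
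\[
O\Big(\sqrt{\min\{K,\,m\log n\}\,T}\Big)+\widetilde O_m\big((Kn)^{m-1}+KnL\big),
\]
where the second term does not depend on $T$. The previous bound, due to Bollini et al.\ (2026), has leading term $\widetilde O(K^2\sqrt T)$, has an additive term of order at least $K^{2m+2}n^{3m+2}$, and needs a positive-volume assumption, which we remove. Both of our terms are optimal. The first is necessary, up to a universal constant, even if the payoffs are known. For fixed $m$ and large $K$, the second is necessary, up to logarithmic factors, even if the distribution is known.
\end{abstract}

\section{Introduction}

In a \emph{Stackelberg game}, a leader announces a mixed strategy and a follower chooses a best response to it. In a \emph{Bayesian} Stackelberg game (BSG), the follower's payoffs depend on a random private type~\cite{CS06}. A leader who does not know the game has to learn it by playing. Its performance is measured by the \emph{regret} against an optimal commitment.

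We consider \emph{type feedback}, where each round reveals the follower's type and action. Let $m$ and $n$ be the numbers of leader and follower actions, $K$ the number of types, and $L$ the bit-complexity of the payoffs. When only the distribution of the types is unknown, Personnat et al.~\cite{PLHP26} place the optimal regret between $\Omega(\sqrt{\min\{K,m\}T})$ and $O(\sqrt{\min\{K,m\log(KnT)\}T})$. Bollini et al.~\cite{BBCCM26} were the first to let the follower's payoffs be unknown too. Their main theorem, which to our knowledge is the best result for this problem, bounds the regret by
\begin{equation}\label{eq:old}
\widetilde O\Big(K^2\sqrt T+K^{m+2}n^{2m+2}\big(m^7L+(Kn+m)^m\big)\Big).
\end{equation}
It assumes that an optimal commitment lies in a best-response region of positive volume.

This leaves open how much the leader really loses by not knowing the payoffs. We show that nothing is lost in the leading term, and we determine the additive loss.

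\subsection{Original Contributions}

Let $D:=\min\{K,m\log_2 n\}$. We first prove two negative results. The regret is $\Omega(\sqrt{DT})$ even with known payoffs (Theorem~\ref{thm:lb1}). Moreover, for fixed $m$ and large $K$, every guarantee of the form $O(\sqrt{DT})+\beta$ has $\beta=\Omega((Kn)^{m-1}+KnL)$ (Theorem~\ref{thm:lb2}). In particular, one cannot get the known-payoff rate at the price of $K$ times the cost of learning one type. The exponent of $K$ has to grow with $m$.

We then match both bounds (Theorem~\ref{thm:main}). Our algorithm has regret
\[
O\big(\sqrt{DT}+\beta\log^3\beta\big),\qquad \beta:=m^5\big((60Kn)^{m-1}+Kn(L+\log_2 n)\big),
\]
with a universal constant. It needs neither the horizon nor the volume assumption. The first term also closes the logarithmic gap left by~\cite{PLHP26} for a single follower with known payoffs.

Like that of~\cite{BBCCM26}, the algorithm restricts play to a shrinking set of nearly optimal commitments. The savings come from three changes.
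\begin{itemize}
\item It never waits for a particular type. It predicts the responses of all types and tests the predictions together. Each observed error halves the set of candidate payoffs of some type.
\item It tests only the corners of the predicted regions, in such a way that a correct test identifies a corner of a \emph{true} region. The number of corners and the number of payoff bits are then added rather than multiplied.
\item It builds these regions from a random sample of types. A rare type is slow to learn, but it is also unlikely to be sampled, and the two effects cancel.
\end{itemize}
Our bounds concern regret only. The algorithm enumerates payoff matrices and does not run in polynomial time.

\subsection{Related Works}

The closest work is~\cite{BBCCM26}, whose model and elimination scheme we adopt. For a single unknown type, the number of queries needed to find an optimal commitment is studied in~\cite{LCM09,PSTZ19,BBCMG25}. The idea of verifying a region at its vertices comes from~\cite{PSTZ19,BBCMG25}, and~\cite{PSTZ19} proves a lower bound exponential in the number of actions. Known payoffs are treated in~\cite{PLHP26} for stochastic types and in~\cite{BBHP15} for adversarial ones. Pseudo-dimension arguments for BSGs appear in~\cite{PLHP26,BFH25}. Lemma~\ref{lem:stat} is a sharp form of that standard argument.

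We also use the halving algorithm~\cite{Lit88}, its combination with certificates in exact learning~\cite{Heg95}, and $\epsilon$-nets~\cite{HW87}. Counting overlaid best-response regions is closely related to counting faces of Minkowski sums~\cite{AS16,MRZ22}. We need a version that allows degeneracy and ties, which we prove by an argument in the spirit of Seidel~\cite{Sei95}.

\section{Preliminaries}

\subsection{Bayesian Stackelberg Games}

The leader has $m\ge2$ actions and payoff matrix $\ul$. Each of the $K$ types $\theta\in\Theta$ has the same $n\ge2$ actions and its own payoff matrix $\uf_\theta$. All payoffs lie in $[0,1]$. A \emph{commitment} is a point $x$ of the simplex $\Delta\subset\mathbb R^m$, which has dimension $d:=m-1$. Payoffs extend linearly to commitments.

Type $\theta$ answers $x$ with a best response $f_\theta(x)$ and breaks ties in the leader's favor. Any remaining tie, which affects neither player's payoff, is broken by a fixed order on the actions. This order may depend on $\theta$ and is unknown to the leader. Under the assumptions of~\cite{BBCCM26} this last convention is unnecessary (see Appendix~\ref{app:regret}). Types have distribution $\mu$, and we write
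\[
\ul(x):=\sum_\theta\mu_\theta\,\ul(x,f_\theta(x)),\qquad \OPT:=\max_{x\in\Delta}\ul(x).
\]
The maximum exists because favorable tie-breaking makes $\ul$ upper semicontinuous.

\subsection{On the Representation of Types}

Payoffs are fractions written with at most $L$ bits. A \emph{rule} $g$ consists of such a follower payoff matrix and an order on the actions, and $g(x)$ is the resulting response. The set $\cF$ of rules is finite, with
\[
\ell:=\log_2|\cF|\le 2mnL+n\log_2n .
\]
A \emph{model} $g\in\cF^\Theta$ assigns a rule to every type. Then $g(x)=(g_\theta(x))_{\theta\in\Theta}$ is an action \emph{profile}, and $g_S(x)$ is its restriction to $S\subseteq\Theta$. The true model is $f$.

\paragraph{Strata, pieces and chambers.}
For a rule $g$, let $B_g(x)$ be the set of best responses to $x$, and let $B^\star_g(x)$ consist of those that are best for the leader. Given a list of rules, two commitments belong to the same \emph{stratum} if they have the same support and the same sets $B_g,B_g^\star$ for every listed $g$.

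A \emph{piece} is the relative interior of a polytope in $\Delta$, of any dimension. Strata are defined by linear equations and strict linear inequalities, so they are pieces. Every listed rule is constant on each stratum.

Let $\mathcal H$ be the finite set of linear forms $u(\cdot,a)-u(\cdot,b)$, where $u$ is $\ul$ or the matrix of any rule. A point of a piece $P$ is \emph{generic} if every form of $\mathcal H$ that vanishes at it vanishes on all of $P$. The connected components of the set of generic points are the \emph{chambers} of $P$. They are finitely many, they are open in $P$, and their union is dense in $P$. Every rule is constant on every chamber.

\begin{lemma}\label{lem:basic}
Let $g$ be a rule, $a$ an action, and $P$ a piece.
\begin{enumerate}
\item[(i)] The set $\{x\in\Delta:g(x)=a\}$ is convex.
\item[(ii)] If $g$ is constant on a relatively open convex set, then so are $B_g$ and $B_g^\star$.
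\item[(iii)] If a generic point $x$ of $P$ is in the closure of $\{y\in P:g(y)=a\}$, then $g(x)=a$.
\end{enumerate}
\end{lemma}

\subsection{Online Learning in Bayesian Stackelberg Games}

The leader knows $\ul$, $\Theta$ and $L$, but not $f$ or $\mu$. In round $t$ it commits to $x_t$. A type $\theta_t\sim\mu$ is then drawn independently of the past, and the leader observes $\theta_t$ and $f_{\theta_t}(x_t)$. The regret is
\[
R_T:=\E\Big[\sum_{t\le T}\big(\OPT-\ul(x_t)\big)\Big].
\]
The \emph{minimax regret} $R_T^\star$ is the infimum over algorithms of the worst regret over instances with parameters $m,n,K,L$. It is nondecreasing in $T$.

\section{Negative Results With Type Feedback}\label{sec:lb}

Below, $c_0$ is a sufficiently large universal constant. All our hard instances satisfy the volume assumption of~\cite{BBCCM26}.

\begin{theorem}\label{thm:lb1}
If $K\ge2$, $L\ge c_0\log(mn)$ and $T\ge D$, then $R^\star_T\ge\sqrt{DT}/24$. This holds even if the leader knows the follower's payoffs.
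\end{theorem}

The proof encodes $\lfloor\log_2 n\rfloor$ independent binary choices in each free coordinate of the commitment.

\begin{theorem}\label{thm:lb2}
Let $n\ge6$, $K\ge4m$ and $L\ge c_0\log(Kn)$. The following hold even if the leader knows $\mu$.
\begin{enumerate}
\item[(a)] There is $c>0$, depending only on $m$, such that every $T\ge K^2nL+K^{2m-2}n^{2m-3}$ satisfies
\[
R_T^\star\ge c\big((Kn)^{m-1}+KnL\big).
\]
\item[(b)] For every $A>0$ there are $c>0$ and $K_0$, depending only on $m$ and $A$, such that if $K\ge K_0$ then some $T$ satisfies
\[
R_T^\star\ge A\sqrt{DT}+c\big((Kn)^{m-1}+KnL\big).
\]
\end{enumerate}
\end{theorem}

The term $KnL$ comes from about $Kn$ separate binary searches. For the term $(Kn)^{m-1}$, frequent types create that many small boxes of equally good commitments, and a rare type makes one box slightly better. The boxes are placed on convex surfaces, so that playing in one box says nothing about the others. Commitments outside the boxes are more informative, but proportionally more expensive.

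\section{Optimal Regret With Type Feedback}\label{sec:alg}

Algorithm~\ref{alg:main} runs in \emph{phases} of doubling length. A phase fixes the empirical distribution $w$ of the types seen so far and optimizes against it. For profiles $a,b$ and a model $g$, define
\[
\rho(a,b):=w(\{\theta:a_\theta\ne b_\theta\}),\quad W_g(x):=\sum_\theta w_\theta\,\ul(x,g_\theta(x)),\quad \gap_g(x):=\max_\Delta W_g-W_g(x).
\]
The distance $\rho$ satisfies the triangle inequality, and $|W_g(x)-W_{g'}(x)|\le\rho(g(x),g'(x))$.

\begin{algorithm}[ht]
\caption{\texttt{Corner-Elimination}}\label{alg:main}
\begin{algorithmic}[1]
\State Play any commitment in round $1$
\For{$t=1,2,4,\dots$}\Comment{rounds $t+1,\dots,2t$; interrupted when they run out}
\State $w\gets$ empirical distribution of $\theta_1,\dots,\theta_t$;\quad $\kappa\gets(K+\ln t)/t$
\State $\gamma\gets1$;\quad $g\gets$ any model;\quad $X\gets\Delta$
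\While{$\gamma\ge256m^2\kappa$}
\State $\widehat W\gets\FU(X,g,\gamma)$
\State $g\gets\texttt{Refit}(X,\widehat W,\gamma)$
\State $\gamma\gets\gamma/2$;\quad $X\gets\{x\in\Delta:\gap_g(x)<3\gamma/2\}$
\EndWhile
\State Play any $x\in X$ until the phase ends
\EndFor
\end{algorithmic}
\end{algorithm}

Each iteration of the inner loop is an \emph{epoch}. The leader plays only in its decision space $X$, and we will maintain the invariant
\begin{equation}\label{eq:inv}
\{\gap_f<\gamma\}\ \subseteq\ X\ \subseteq\ \{\gap_f<2\gamma\}.
\end{equation}

\paragraph{Structure of the Leader's Decision Space.}
Call a family $\cP$ of pieces \emph{regular} if there is a list of at most $mK$ rules with the following property. Each piece has the form $G\cap H$, with $G$ a stratum of the list and $H$ an open half-space, and different pieces come from different strata. We always have $X=\{\gap_g<3\gamma/2\}$, and $W_g$ is linear on each stratum of $g$. Hence these strata cut $X$ into a regular family.

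Given $\cP$ and $S\subseteq\Theta$, a \emph{true corner} is a triple $(P,a,v)$ such that $P\in\cP$, the convex set $\{x\in P:f_S(x)=a\}$ has the same dimension as $P$, and $v$ is a vertex of its closure.

\begin{lemma}\label{lem:corners}
Let $N:=m(60Kn)^{m-1}$. For every regular $\cP$ and every $S$, there are at most $N$ true corners. Moreover, $f(x)$ takes at most $N$ values as $x$ ranges over $\Delta$.
\end{lemma}

\subsection{The \FC{} Procedure}\label{sec:fc}

This procedure takes a regular family $\cP$ and an accuracy $\epsilon\ge2\kappa$. It estimates $f(x)$ at every generic point of every piece. It plays in \emph{blocks}, each made of $\tau:=\lceil8\ln(Nt)/\epsilon\rceil$ rounds at one commitment.

For each type it keeps a set $V_\theta\subseteq\cF$ of candidate rules. The \emph{prediction} $\hat f_\theta(x)$ is the most frequent value of $g(x)$ over $g\in V_\theta$, with ties broken by index. It is constant on chambers. To \emph{probe} a set of points, the procedure plays one block at each of them. Only afterwards does it delete from each $V_\theta$ the rules contradicted by the observations. The probe \emph{passes} if every observed response was the predicted one.

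The first block provides a set $S$ of types. For $P\in\cP$ and a profile $a$ on $S$, let
\[
\widehat C(P,a):=\{x\in P\text{ generic}:\hat f_S(x)=a\},\qquad \widehat Q(P,a):=\overline{\conv\widehat C(P,a)}.
\]
A \emph{corner} is a triple $(P,a,v)$ where $v$ is a vertex of the polytope $\widehat Q(P,a)$. Corners change with the prediction. Suppose that every generic point of $\conv\widehat C(P,a)$ lies in $\widehat C(P,a)$, and let $j=\dim P$. The corner then has the following \emph{test points}, at most $2m$ in all, whose existence is shown in Lemma~\ref{lem:test}.
\begin{itemize}
\item The \emph{anchor} is a point of a chamber in $\widehat C(P,a)$ whose closure contains $v$.
\item Choose $j$ facets of $\widehat Q(P,a)$ through $v$ with linearly independent normals. For each one that is not in the relative boundary of $P$, take two chambers that share a $(j-1)$-dimensional wall in that facet, one inside $\widehat C(P,a)$ and one outside. Take a point from each.
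\end{itemize}

\begin{algorithm}[ht]
\caption{\FC$(\cP,\epsilon)$}\label{alg:fc}
\begin{algorithmic}[1]
\State $V_\theta\gets\cF$ for every $\theta$; start with no records
\State Play a block at any point of any piece; $S\gets$ the set of types observed
\Loop
\If{some $\conv\widehat C(P,a)$ contains a generic point $x\notin\widehat C(P,a)$}
\State Probe $x$ and at most $m$ points of $\widehat C(P,a)$ whose convex hull contains $x$\label{ln:convex}
\ElsIf{some corner has no record}
\State Let $p$ be its anchor and $b\gets\hat f(p)$; probe its test points
\State If the probe passes, store the full profile $b$ as the corner's \emph{record}
\ElsIf{two corners $(P,a,v)$, $(P,a,v')$ have records $b,b'$ with $\rho(b,b')>3\epsilon$}
\State Erase both records\label{ln:erase}
\Else
\State \Return $\tilde f$, equal on each nonempty $\widehat C(P,a)$ to the record of one corner $(P,a,v)$
\EndIf
\EndLoop
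\end{algorithmic}
\end{algorithm}

A record stays attached to its triple until it is erased at Line~\ref{ln:erase}, even if the prediction changes. The \emph{clean event} $\cE$ of a phase requires the following of all blocks completed in the phase.
\begin{enumerate}
\item[(E1)] If a block of a probe is played at $p$ and $\rho(\hat f(p),f(p))>\epsilon$, then some response in it is mispredicted.
\item[(E2)] In each call, $\rho(f(x),f(x'))>\epsilon$ implies $f_S(x)\ne f_S(x')$, for all $x,x'\in\Delta$.
\end{enumerate}

\begin{lemma}\label{lem:fc}
The event $\cE$ has probability at least $1-2/t$. On $\cE$, every call satisfies the following.
\begin{enumerate}
\item[(i)] If it returns, then $\rho(\tilde f(x),f(x))\le4m\epsilon$ at every generic point $x$ of every piece.
\item[(ii)] It uses at most $2m\tau(N+K\ell+2F+2)$ rounds. Here $F\ge0$ is a random variable whose expectation, given the history before the call, is at most $K\ell$.
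\end{enumerate}
\end{lemma}

The variable $F$ counts the probes in which a type of $S$ is mispredicted, whether or not this is noticed. A type $\theta$ appears in a block with some probability $\pi_\theta$, so it causes at most $\ell/\pi_\theta$ such probes in expectation. It belongs to $S$ with the same probability $\pi_\theta$, which gives the bound $K\ell$.

\subsection{The \FU{} Procedure}\label{sec:fu}

Without the volume assumption, every good commitment may lie on a tie. We therefore need estimates at non-generic points too. Algorithm~\ref{alg:fu} obtains them by descending through the dimensions. Here and in Section~\ref{sec:refit}, if no model meets the stated requirement, an arbitrary one is chosen.

\begin{algorithm}[ht]
\caption{\FU$(X,g,\gamma)$}\label{alg:fu}
\begin{algorithmic}[1]
\State $\epsilon\gets\gamma/(128m^2)$;\quad $\cP\gets$ the nonempty intersections of $X$ with the strata of $g$
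\While{$\cP\neq\emptyset$}
\State $\tilde f\gets\FC(\cP,\epsilon)$
\State Choose a model $g'$ with $\rho(g'(x),\tilde f(x))\le4m\epsilon$ at all generic points of all pieces
\State Cut every $P\in\cP$ into parts by the strata of $g'$
\State On each part with the same dimension as its piece, set $\widehat W\gets W_{g'}$
\State $\cP\gets$ the remaining parts
\EndWhile
\State \Return $\widehat W$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:fu}
Algorithm~\ref{alg:fu} calls \FC{} at most $m$ times, always on a regular family of subsets of $X$. On $\cE$, its output satisfies $|\widehat W-W_f|\le\gamma/16$ on all of $X$.
\end{lemma}

\subsection{The \texttt{Refit} Procedure}\label{sec:refit}

This procedure plays no rounds. It returns any model $g$ such that
\begin{equation}\label{eq:refit}
\{\gap_g<\gamma\}\subseteq X\qquad\text{and}\qquad |W_g-\widehat W|\le\gamma/16\ \text{ on }X.
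\end{equation}
The next decision space is thus described by a single model, and its complexity does not grow from one epoch to the next.

\begin{lemma}\label{lem:refit}
On $\cE$, the invariant~\eqref{eq:inv} holds throughout the phase.
\end{lemma}

\subsection{Theoretical Guarantees}

It remains to compare $W_f$ with the true utility.

\begin{lemma}\label{lem:stat}
In the phase with index $t$, we have $\E\sup_{x\in\Delta}|W_f(x)-\ul(x)|=O(\sqrt{D/t})$.
\end{lemma}

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that, for every instance and every $T$, Algorithm~\ref{alg:main} satisfies
\[
R_T\le C\sqrt{\min\{K,m\log_2n\}\,T}+C\beta\log^3\beta,
\]
where $\beta=m^5\big((60Kn)^{m-1}+Kn(L+\log_2n)\big)$.
\end{theorem}

For intuition, fix $m$ and ignore logarithms. An epoch lasts about $(N+K\ell)/\gamma$ rounds, and each of them has gap below $2\gamma$. Every epoch therefore costs about $N+K\ell$, whatever its accuracy, and there are $O(\log^2T)$ epochs. Optimizing $W_f$ instead of $\ul$ costs $O(\sqrt{DT})$ more. The full proof is in Appendix~\ref{app:regret}.

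\paragraph{On the Tightness of Theorem~\ref{thm:main}.}
By Theorem~\ref{thm:lb1}, the first term is optimal up to a universal constant. By Theorem~\ref{thm:lb2}(b), no larger constant in front of it allows an additive term that is smaller by more than logarithmic factors, for fixed $m$ and large $K$. Theorems~\ref{thm:lb1}, \ref{thm:lb2}(a) and~\ref{thm:main} also give the following.

\begin{corollary}
Fix $m$. If $n\ge6$, $K\ge4m$, $L\ge c_0\log(Kn)$ and $T\ge K^2nL+K^{2m-2}n^{2m-3}$, then
\[
R_T^\star=\Theta\big(\sqrt{DT}\big)+\widetilde\Theta\big((Kn)^{m-1}+KnL\big),
\]
where $\widetilde\Theta$ hides a constant depending on $m$ and a factor of at most $\log^3(KnL)$.
\end{corollary}

We do not determine $R_T^\star$ at shorter horizons, nor the best additive term when $K<4m$ or $n<6$. We also leave open whether these bounds can be attained in polynomial time for fixed $m$.

\appendix

\section{Proofs Omitted from Section~\ref{sec:lb}}

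In all instances, each follower action is either \emph{good}, paying the leader $1$, or \emph{bad}, paying $0$. An affine function on $\Delta$ is the payoff of an action, with entries given by its values at the vertices. Actions that a type uses have positive payoffs, and the others have payoff $0$. Surplus types have probability zero and a dominant action.

We will often use \emph{interval types}. Take a coordinate $i$, breakpoints $0<b_1<\dots<b_r<1$ that are multiples of $1/Y$, and distinct actions $c_0,\dots,c_r$. Give $c_j$ the payoff
\[
\frac12+\frac1{2n}\sum_{p\le j}(x_i-b_p).
\]
With $b_0=0$ and $b_{r+1}=1$, this type plays $c_j$ when $b_j<x_i<b_{j+1}$. At a breakpoint between a good and a bad action it plays the good one. Its payoffs need at most $2\log_2(2nY)+2$ bits.

\begin{proof}[Proof of Theorem~\ref{thm:lb1}]
Let $k=\lfloor\log_2n\rfloor$ and $\delta=1/(d2^{k+1})$. For $0\le z<2^k$ let $I_z=[2z\delta,(2z+1)\delta]$, except that the last interval is extended to $1$.

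For $i\in[d]$, $j\in[k]$ and $s\in\{0,1\}$, the interval type $(i,j,s)$ plays a good action exactly when $x_i$ lies in some $I_z$ such that bit $j$ of $z$ equals $s$. Exactly one of the endpoints $0,1$ is covered by these intervals. So the type needs $2^{k-1}$ good and $2^{k-1}$ bad actions. Every choice of one interval for each $i\in[d]$ is realized on a set of commitments of positive volume.

Keep $J=\min\{\lfloor K/2\rfloor,dk\}$ of the pairs $p=(i,j)$, so that $D/4\le J\le D$. Let $\gamma=\frac13\sqrt{J/T}$. For $\sigma\in\{0,1\}^J$, give type $(p,\sigma_p)$ probability $(1+\gamma)/(2J)$ and type $(p,1-\sigma_p)$ probability $(1-\gamma)/(2J)$. At most one type of each pair plays a good action at any $x$. Hence $\OPT=(1+\gamma)/2$, and every pair in which $(p,\sigma_p)$ would play a bad action adds at least $\gamma/J$ to the regret of the round.

Flipping $\sigma_p$ changes the law of the $T$ types by a Kullback--Leibler divergence of
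\[
T\,\frac\gamma J\ln\frac{1+\gamma}{1-\gamma}\le\frac{3T\gamma^2}J=\frac13 .
\]
By Pinsker's inequality, the total variation distance is below $1/2$. For uniform $\sigma$, each pair therefore incurs its loss with probability at least $1/4$ in each round. The average regret is at least $\gamma T/4=\sqrt{JT}/12\ge\sqrt{DT}/24$.
\end{proof}

In the next two lemmas, the hypotheses of Theorem~\ref{thm:lb2} hold and $\mu$ is known. We compare each hard instance with a \emph{null} instance, running the algorithm on both with the same types and internal randomness.

\begin{lemma}\label{lem:bits}
Let $b=8\lfloor L/32\rfloor$, $J=K(n-2)$ and $T_1=KJb/8$. Then
\[
R^\star_{T_1}\ge Jb/32=\sqrt{(n-2)b\,T_1/128}.
\]
\end{lemma}

\begin{proof}
\textbf{Building the instances.} Let $\mu$ be uniform, and let one action be good. All types are interval types in the first coordinate. Split $[0,1]$ into $J$ equal segments, and let each type own $n-2$ of them. Split every segment into $2^b$ equal parts, and call the closed middle third of a part a \emph{slot}. Each segment $j$ has a secret slot $z_j$, chosen uniformly and independently.

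In the null instance, a type plays its $n-1$ bad actions in a fixed order. Its breakpoints are the left ends of the secret slots in its segments. Instance $j$ is the same, except that the owner of segment $j$ plays the good action on $z_j$. Here $Y=3J2^b$, so $L$ bits suffice. In instance $j$, each round played outside $z_j$ has regret $1/K$.

\textbf{Bounding the regret.} In the null run, call a round a \emph{query to $j$} if the first coordinate of the commitment lies in segment $j$ and the owner of $j$ appears. Call it a \emph{hit} if that coordinate also lies in $z_j$. The run on instance $j$ agrees with the null run until the first hit.

Fix all randomness except $z_j$. Before a hit, a query to $j$ reveals only on which side $z_j$ lies, and other rounds reveal nothing about $z_j$. The first $b/2$ queries thus follow a binary tree with fewer than $2^{b/2}$ nodes. They include a hit with probability at most $2^{-b/2}\le1/16$.

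The expected total number of queries is $T_1/K=Jb/8$. So a uniformly random $j$ receives more than $b/2$ queries with probability at most $1/4$. In any given round, the null run plays in $z_j$ with probability at most $1/J\le1/4$. Hence, in every round, the run on instance $j$ plays outside $z_j$ with probability at least $1-\frac1{16}-\frac14-\frac14\ge\frac14$. The average regret is at least $T_1/(4K)=Jb/32$.
\end{proof}

\begin{lemma}\label{lem:grid}
Let $d\ge2$ and $h=\lfloor(n-4)/2\rfloor$. Let $q\ge1$ divide $k$, with $k\ge\max\{2,q^2\}$ and $(q+1)dk\le K$. Put $s=kh$ and $T_2=ds^{2d}/(qh)$. Then
\[
R^\star_{T_2}\ge s^d/16=\sqrt{qh\,T_2/(256d)}.
\]
\end{lemma}

\begin{proof}
We use $h$ good actions and $h+4$ bad ones.

\textbf{Building the boxes.} Let $\Lambda=3ds$ and $\alpha=1/(16ds^3)$. Use the coordinates $y_i=\Lambda x_i$ for $i\in[d]$, and write $\Sigma(y)=\sum_iy_i\in[0,\Lambda]$. For $j\in[s]$ and $z\in[s]^d$, let
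\[
I_j=\Big[\,j+\alpha j^2,\ j+\alpha j^2+\frac{\alpha}{16d}\Big],\qquad B_z=\prod_{i\in[d]}I_{z_i},\qquad |z|=\sum_iz_i .
\]
The boxes $B_z$ are disjoint and lie in the interior of $\Delta$. On $B_z$ we have $0\le y_i-z_i\le1/(8ds)$, and so $\big|\Sigma(y)-|z|\big|\le1/8$. Define the affine function
\[
\chi_z(y)=|z|-\Sigma(y)+\alpha\big(2\langle z,y\rangle-\|z\|_2^2+\tfrac12\big),
\]
which satisfies $|\chi_z|\le2\Lambda$ on $\Delta$. If $y\in B_{z'}$ and $|z'|=|z|$, substitution gives
\begin{equation}\label{eq:chi}
\chi_z(y)/\alpha=\tfrac12-\|z-z'\|_2^2+e\qquad\text{with }-\tfrac1{16}\le e\le\tfrac14 .
\end{equation}
Thus $\chi_z$ is positive on $B_z$ and negative on every other box with the same sum.

\textbf{Building the types.} For each $i\in[d]$, divide $I_1,\dots,I_s$ among $k$ \emph{heavy} interval types, $h$ intervals each. A heavy type plays a good action exactly when $y_i$ lies in one of its intervals.

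Split $[s]$ into $q$ \emph{strips} of $s/q$ consecutive integers. Split $[ds]$ into $dk$ \emph{runs} of $h$ consecutive integers. There is a \emph{light} type for each strip $\{j_-,\dots,j_+\}$ and each run. It has $h+4$ bad actions. Of these, $h+2$ have the payoffs
\[
\varphi_c=2c\,\Sigma-c^2=\Sigma^2-(\Sigma-c)^2,
\]
where $c$ is in the run or adjacent to it. Note that $|\varphi_c|\le\Lambda^2$. The other two, the \emph{walls}, have the payoffs $16\Lambda^2(y_1-j_+-\frac12)$ and $16\Lambda^2(j_--\frac12-y_1)$.

This is the null instance. The \emph{owner} of $z$ is the light type whose strip contains $z_1$ and whose run contains $|z|$. In instance $z$, the owner also has a good action with payoff $\varphi_{|z|}+\chi_z/(8\Lambda)$. The map $u\mapsto\frac12+u/(64\Lambda^3)$ brings the light types' payoffs into $(0,1)$. Since $\Lambda\le3Kn$, all payoffs need $O(\log(Kn))$ bits.

Let $\omega=4s^{d-1}/q$, which is at least $q$. Each light type has probability $\lambda=1/(2dk\omega)$, for a total of at most $1/2$. The heavy types share the rest equally, so each has probability at least $\lambda\omega$.

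\textbf{Locating the good action.} Let $R_z$ be the set where the owner plays its good action in instance $z$. We compare that action with $\varphi_{|z|}$, with $\varphi_{|z|\pm1}$ and with the walls, using $|\chi_z|/(8\Lambda)\le1/4$. Every $y\in R_z$ then satisfies
\[
\chi_z(y)\ge0,\qquad \big|\Sigma(y)-|z|\big|\le\tfrac58,\qquad j_--\tfrac58\le y_1\le j_++\tfrac58 .
\]
By~\eqref{eq:chi}, $R_z$ meets no box other than $B_z$. It contains $B_z$, because there $\chi_z>0$, $\varphi_{|z|}$ is the largest $\varphi_c$, and the walls pay at most $-6\Lambda^2$. Also, a given point is compatible with at most two sums $|z|$ and two strips. So it lies in at most $4(s/q)s^{d-2}=\omega$ of the sets $R_z$.

Let $c(x)=\lambda$ if $x$ lies in a box, and $c(x)=\lambda\omega$ otherwise. In instance $z$, the commitments in $B_z$ are optimal, and every other $x$ has regret at least $c(x)$. Furthermore,
\begin{equation}\label{eq:cost}
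\lambda\,|\{z:x\in R_z\}|\le c(x)\qquad\text{for all }x\in\Delta.
\end{equation}

\textbf{Bounding the regret.} Let $x_t$ be the commitments of the null run, and let $\sigma$ be the first round with $\sum_{t\le\sigma}c(x_t)\ge s^d/8$. Then $\sigma\le s^d/(8\lambda)=T_2$. The sum is at most $s^d/8+1/2\le s^d/4$, as $s^d\ge4$.

The run on instance $z$ can first differ from the null run only in a round where $x_t\in R_z$ and the owner of $z$ appears. Both $x_t$ and the event $\{t\le\sigma\}$ are determined before $\theta_t$ is drawn. By~\eqref{eq:cost}, for uniformly random $z$, the runs differ by round $\sigma$ with probability at most $s^{-d}\,\E\sum_{t\le\sigma}c(x_t)\le1/4$.

If they agree, the regret is at least $s^d/8-\lambda|\{t\le T_2:x_t\in B_z\}|$. The subtracted term has expectation at most $\lambda T_2/s^d=1/8$. The average regret is therefore at least $3s^d/32-1/8\ge s^d/16$.
\end{proof}

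\begin{proof}[Proof of Theorem~\ref{thm:lb2}]
In Lemma~\ref{lem:bits} we have $b\ge L/8$, so the bound is at least $KnL/384$, and $T_1\le K^2nL$. When $m=2$, this bound also covers $(Kn)^{m-1}$. When $m\ge3$ we use Lemma~\ref{lem:grid} as well, noting that $h\ge n/7$.

For (a), take $q=1$ and $k=\lfloor K/(2d)\rfloor$. Then $s\ge Kn/(28d)$ and $T_2\le K^{2d}n^{2d-1}$. The claim follows because $R_T^\star$ is nondecreasing.

For (b), it suffices that each lemma's bound be at least $2A\sqrt{DT}$ at its own horizon, since we can then use the larger of the two bounds. We have $D\le m(n-2)$, so Lemma~\ref{lem:bits} needs $b\ge512A^2m$. This holds for large $K$ because $L\ge c_0\log(Kn)$. We also have $D\le3mh$, so in Lemma~\ref{lem:grid} it suffices to take $q=\lceil3072A^2m^2\rceil$. Let $k$ be the largest multiple of $q$ with $(q+1)dk\le K$. For large $K$, the hypotheses of the lemma hold and $s\ge Kn/(14(q+1)d)$.
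\end{proof}

\section{Proofs Omitted from Section~\ref{sec:fc}}

\begin{lemma}\label{lem:test}
Suppose that every generic point of $\conv\widehat C(P,a)$ lies in $\widehat C(P,a)$. Then every corner $(P,a,v)$ has test points. If $\hat f_S=f_S$ at all of them, then $(P,a,v)$ is a true corner.
\end{lemma}

\begin{proof}
Write $\widehat C$ and $\widehat Q$ for the two sets, and work in the affine hull of $P$. The polytope $\widehat Q$ is the convex hull of the closures of the chambers in $\widehat C$. So $v$ lies in one of these closures, and an anchor exists. The interior of $\widehat Q$ lies in $\conv\widehat C$, so its generic points lie in $\widehat C$.

Consider a chosen facet that is not in the boundary of $P$. Its relative interior lies in $P$. Pick a point $y$ there such that every form of $\mathcal H$ vanishing at $y$ vanishes on the whole facet. The facet cuts a small ball around $y$ into two open half-balls, each contained in a chamber. The inner chamber lies in $\widehat C$ and the outer one does not. This gives the two test points of the facet.

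Now assume $\hat f_S=f_S$ at the test points. Let $C=\{x\in P:f_S(x)=a\}$, which is convex by Lemma~\ref{lem:basic}(i). It contains the anchor's chamber, so it is full-dimensional and $v\in\overline C$.

For each facet as above, $C$ contains the inner half-ball and misses the outer one. Hence $C$ has no point strictly beyond the facet's hyperplane. Otherwise, a segment from that point to a point of the inner half-ball close to $y$ would meet the outer half-ball. A chosen facet in the boundary of $P$ also spans a hyperplane with $C$ on one side, since $C\subseteq P$. So $v$ lies on $\dim P$ supporting hyperplanes of $\overline C$ with independent normals, and it is a vertex of $\overline C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fc}]
\textbf{The clean event.} For $A\subseteq\Theta$ we have $\E\,e^{tw(A)}\le e^{(e-1)t\mu(A)}$. Markov's inequality gives $\Pr[w(A)>2\mu(A)+\kappa]\le e^{-K}/t$. So with probability at least $1-1/t$, all $2^K$ sets satisfy $w(A)\le2\mu(A)+\kappa$. Condition on such a history before the phase.

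Since $\epsilon\ge2\kappa$, the inequality $w(A)>\epsilon$ implies $\mu(A)\ge\epsilon/4$. If such a set is determined before a block starts, the block misses it with probability at most $e^{-\tau\epsilon/4}\le(Nt)^{-2}$. Condition (E1) involves one set per block. Condition (E2) involves at most $N^2$ sets per block, by Lemma~\ref{lem:corners}. A phase has at most $t$ blocks, so a union bound adds at most $1/t$ to the failure probability.

\textbf{Accuracy.} Let $x\in\widehat C(P,a)$ when the call returns. By Carath\'eodory's theorem, $x$ is a convex combination of at most $m$ vertices $v_i$ of $\widehat Q(P,a)$. Each corner $(P,a,v_i)$ has a record $b_i$, stored by a passed probe with some anchor $p_i$. By (E1), $\rho(b_i,f(p_i))\le\epsilon$. No erasure applies, so $\rho(b_i,\tilde f(x))\le3\epsilon$.

Outside a set of types of $w$-weight at most $4m\epsilon$, we thus have $f_\theta(p_i)=\tilde f_\theta(x)$ for all $i$. For such a type, the convex set $\{y\in P:f_\theta(y)=\tilde f_\theta(x)\}$ contains the chambers of all the $p_i$. Its closure contains every $v_i$, and hence $x$. Lemma~\ref{lem:basic}(iii) gives $f_\theta(x)=\tilde f_\theta(x)$.

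\textbf{Faulty probes.} We count only probes completed within the phase. Whether a probe will be completed is known when it starts. Call a probe \emph{faulty} if $\hat f_S\ne f_S$ at one of its points, and let $F$ be the number of faulty probes.

When a mispredicted response of $\theta$ is observed, at most half of $V_\theta$ survives. The true rule always survives, so this happens in at most $\ell$ probes for each type. In particular, at most $K\ell$ probes do not pass.

Let $\pi_\theta=1-(1-\mu_\theta)^\tau$. If $\theta$ is mispredicted at some point of a probe, this is observed with conditional probability at least $\pi_\theta$. Given $S$, the expected number of probes in which a type $\theta\in S$ is mispredicted is therefore at most $\ell/\pi_\theta$. If the first block is completed, then $\Pr[\theta\in S]=\pi_\theta$, and otherwise $F=0$. Consequently,
\[
\E F\le\sum_{\theta:\,\mu_\theta>0}\pi_\theta\cdot\frac{\ell}{\pi_\theta}\le K\ell .
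\]

\textbf{The remaining probes.} Call a probe \emph{sound} if it passes and is not faulty. Every probe at Line~\ref{ln:convex} is faulty, by Lemma~\ref{lem:basic}(i). So, by Lemma~\ref{lem:test}, each sound probe stores a record for a true corner that had none. By Lemma~\ref{lem:corners}, at most $N$ such records exist at any time.

Consider an erasure, and let $p,p'$ be the anchors of the two records. By (E1), $\rho(f(p),f(p'))>3\epsilon-2\epsilon=\epsilon$. By (E2), $f_S(p)\neq f_S(p')$. Had both probes been sound, both restrictions would equal $a$. So each erasure removes at least one record of a faulty probe, and at most one record of a sound probe. There are thus at most $F$ erasures and at most $N+F$ sound probes.

In total, at most $K\ell+F+(N+F)$ probes are completed. Each has at most $2m$ blocks. Adding the first block and one unfinished probe gives (ii).
\end{proof}

\section{Proofs Omitted from Sections~\ref{sec:fu} and~\ref{sec:refit}}

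\begin{proof}[Proof of Lemma~\ref{lem:fu}]
The largest dimension of a piece drops in each iteration, so there are at most $d+1=m$ calls. In call $i$, the pieces come from distinct strata of the list made of $g$ and the $i-1$ models chosen so far. This list has $iK\le mK$ rules, so the family is regular.

On $\cE$, Lemma~\ref{lem:fc}(i) shows that $f$ is a valid choice for $g'$. Hence the chosen model satisfies $\rho(g'(x),f(x))\le8m\epsilon$ at all generic points.

Let $x$ lie in a part $P'$ with the same dimension as its piece $P$. Then $P'$ is open in $P$, so $x$ is a convex combination of at most $m$ points of $P'$ that are generic in $P$. The model $g'$ is constant on $P'$. Outside a set of types of weight at most $8m^2\epsilon$, the rule $f_\theta$ takes the value $g'_\theta(x)$ at all these points. By Lemma~\ref{lem:basic}(i), it takes that value at $x$ too. Therefore $|\widehat W(x)-W_f(x)|\le8m^2\epsilon=\gamma/16$. Every point of $X$ lies in such a part in exactly one iteration.
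\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:refit}]
The invariant holds when $\gamma=1$ and $X=\Delta$. Suppose it holds at the start of an epoch. By Lemma~\ref{lem:fu}, $f$ satisfies~\eqref{eq:refit}, so the returned model $g$ does too. Then $|W_g-W_f|\le\gamma/8$ on $X$, and both functions attain their maxima in $X$. Hence $|\gap_g-\gap_f|\le\gamma/4$ on $X$.

The new decision space is $X'=\{\gap_g<3\gamma/4\}$, which is contained in $X$. On $X'$ we get $\gap_f<\gamma$. Conversely, if $\gap_f(x)<\gamma/2$, then $x\in X$ and $\gap_g(x)<3\gamma/4$. This is~\eqref{eq:inv} for $X'$ and $\gamma/2$.
\end{proof}

\section{Proof of the Regret Bound}\label{app:regret}

\begin{proof}[Proof of Lemma~\ref{lem:stat}]
The supremum is at most $\|w-\mu\|_1$, whose expectation is at most $\sum_\theta\sqrt{\mu_\theta/t}\le\sqrt{K/t}$.

For the other bound we use the following result of~\cite{LLS01}. If a class of $[0,1]$-valued functions has pseudo-dimension at most $p$, then with probability at least $1-\delta$, all empirical means over $t$ independent samples are within $O(\sqrt{(p+\ln(1/\delta))/t})$ of their expectations. For $p\ge1$, integrating over $\delta$ bounds the expected largest deviation by $O(\sqrt{p/t})$.

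Consider the functions $\theta\mapsto\ul(x,f_\theta(x))$, indexed by $x$. Suppose they shatter $p\ge d$ types with given thresholds. The outcome of the $p$ comparisons is determined by the signs of at most $pn^2$ affine functions of $x$. These are $p\binom n2$ differences of follower payoffs, $\binom n2$ differences of leader payoffs, and $pn$ differences between a leader payoff and a threshold.

In dimension $d$, any $M\ge d$ affine functions have at most $\sum_{i\le d}2^i\binom Mi\le(2eM/d)^d$ sign vectors, zeros included. Thus $2^{p/d}\le2en^2\,p/d$, which gives $p=O(d\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix the phase with index $t$. Every commitment satisfies
\[
\OPT-\ul(x)\le\gap_f(x)+2\sup_\Delta|W_f-\ul| .
\]
By Lemma~\ref{lem:stat}, the last term contributes $O(\sqrt{Dt})$ to the phase in expectation. We now bound the sum of the gaps. The complement of $\cE$ contributes at most $t\cdot2/t=2$.

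On $\cE$, every round has gap below $2\gamma$, by Lemma~\ref{lem:refit}. Also $\gamma\tau=O(m^2\ln(Nt))$. By Lemma~\ref{lem:fc}(ii), one call to \FC{} contributes $O(m^3(N+K\ell)\ln(Nt))$ in expectation. An epoch makes at most $m$ calls. There are at most $1+\log_2t$ epochs, because $\kappa\ge1/t$. After the last epoch we have $\gamma<256m^2\kappa$, so the remaining rounds contribute at most $512m^2(K+\ln t)$.

Summing over $t=1,2,4,\dots$ below $T$, and adding the first round, gives
\[
R_T=O\big(\sqrt{DT}+M\log^3(NT)\big),\qquad M:=m^4(N+K\ell)\le2\beta .
\]
If $T\ge M^4$, the second term is $O(T^{1/4}\log^3T)=O(\sqrt T)$. Otherwise $\log(NT)\le5\log M$, and it is $O(\beta\log^3\beta)$.
\end{proof}

\paragraph{Arbitrary remaining ties.}
Besides the volume assumption, the analysis in~\cite{BBCCM26} uses that the best-response regions of different actions intersect in zero volume. Under these two conditions, Theorem~\ref{thm:main} holds however the remaining ties are broken. Indeed, best responses are then unique at the generic points of the relative interior of $\Delta$, and $\OPT$ is the supremum of $\ul$ over these points. Restrict all commitments, decision spaces and gaps to these points, replacing maxima by suprema. In \FU{}, keep only the full-dimensional pieces and stop after the first iteration. No tie is ever observed, and the proofs are unchanged.

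\section{Technical Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(i) Action $a$ is preferred to $b$ exactly when the vector of differences in follower payoff, leader payoff and priority is lexicographically positive. This vector is affine in $x$, and lexicographic positivity is preserved by convex combinations.

(ii) A nonnegative affine function on a relatively open convex set is either identically zero or everywhere positive. Apply this to the follower's payoff differences between the action played and each other action. Then apply it to the leader's payoff differences within $B_g$.

(iii) The chamber of $x$ is open in $P$, so it contains a point where $g=a$. The rule is constant on that chamber.
\end{proof}

For a polytope $Q$, let $\nu(Q)$ be the largest number of vertices of $\overline{Q\cap H}=Q\cap\overline H$, over the open half-spaces $H$ that meet $Q$. The quantity $\nu$ is \emph{lower semicontinuous}: if $Q_t\to Q$ in Hausdorff distance, then eventually $\nu(Q_t)\ge\nu(Q)$. Indeed, $Q_t\cap\overline H\to Q\cap\overline H$ for each such $H$, and a limit of polytopes with at most $k$ vertices has at most $k$ vertices.

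\begin{lemma}\label{lem:overlay}
The strata $G$ of any list of $r$ rules satisfy $\sum_G\nu(\overline G)\le m3^d\binom{2rn+m}{d}$.
\end{lemma}

\begin{proof}
We work in the affine hull of $\Delta$ and write $\phi'$ for the linear part of an affine function $\phi$. A \emph{system} consists of $q$ groups of $n$ affine functions $\phi_{i,a}$ and of $m$ functions $\psi_k=x_k+\xi_k$ with $\xi_k\ge0$. Its domain is the simplex where all $\psi_k\ge0$.

The \emph{pattern} of a point is $(Z,B)$, where $Z=\{k:\psi_k=0\}$ and $B_i=\arg\max_a\phi_{i,a}$. A pattern imposes $|Z|+\sum_i(|B_i|-1)$ linear \emph{equations}. Its \emph{face} is the closure of the set of points with that pattern. Equivalently, the face consists of the points whose pattern contains $(Z,B)$ componentwise. Its affine hull is the solution set of the equations. The system is \emph{simple} if the equations of every pattern that occurs have independent linear parts.

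We first show, in two steps, that every system satisfies
\begin{equation}\label{eq:system}
\sum_{\text{faces }F}\nu(F)\le m3^d\binom{qn+m}{d}.
\end{equation}

\textbf{Step 1: simple systems.} A vertex $v$ of a face has a pattern $(Z,B)$ with exactly $d$ equations. Let $I=\{i:|B_i|\ge2\}$. Fix a linear functional $c$ in general position, the same for all vertices, and expand it as
\[
c=\sum_{k\in Z}\zeta_k\psi_k'+\sum_{i\in I}\sum_{a\in B_i}\lambda_{i,a}\phi'_{i,a},\qquad\text{with }\sum_{a\in B_i}\lambda_{i,a}=0 .
\]
By general position, each $i\in I$ has some $b_i\in B_i$ with $\lambda_{i,b_i}>0$. Encode $v$ by $Z$ and the pairs $(i,a)$ with $i\in I$ and $a\in B_i\setminus\{b_i\}$. This code is a $d$-element subset of a set of size $qn+m$.

Suppose that at a point $x$, the functions $\psi_k$ with $k\in Z$ vanish and every coded action is maximal in its group. Then
\[
c(x-v)=\sum_{i\in I}\lambda_{i,b_i}\Big(\phi_{i,b_i}(x)-\max_a\phi_{i,a}(x)\Big)\le0,
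\]
with equality only if $x=v$. So $v$ is the unique maximizer of $c$ on a set determined by its code. There are therefore at most $\binom{qn+m}d$ vertices.

Each vertex lies in at most $2^{|Z|}\prod_i(2^{|B_i|}-1)\le3^d$ faces. Each face $F$ has at most $d$ edges at each vertex. A vertex of $F\cap\overline H$ is a vertex of $F$ or the crossing point of an edge, so $\nu(F)$ is at most $1+d/2\le m$ times the number of vertices of $F$. This proves~\eqref{eq:system}.

\textbf{Step 2: arbitrary systems.} Add $t\delta_{i,a}$ to $\phi_{i,a}$ and $t\delta_k$ to $\psi_k$, where $\delta$ is a positive vector in general position. For small $t>0$ the perturbed system is simple. Indeed, if the equations of a pattern have dependent linear parts, some combination of them reads $\alpha+t\,l(\delta)=0$, for a constant $\alpha$ and a nonzero linear form $l$. This fails for all small $t>0$.

Let $F$ be an unperturbed face with pattern $(Z,B)$. Consider the nonempty polyhedron of pairs $(y,s)$, with $y$ a direction vector and $s\in\mathbb R^q$, defined by
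\[
\psi_k'(y)+\delta_k\ge0\quad(k\in Z),\qquad s_i\ge\phi'_{i,a}(y)+\delta_{i,a}\quad(a\in B_i).
\]
Take $(y,s)$ in a minimal face of this polyhedron, and let $(Z',B')$ index the tight constraints. These have the same rank as all the constraints together. Hence every $B_i'$ is nonempty, and the unperturbed equations of $(Z',B')$ have the same solutions as those of $(Z,B)$.

If $x$ has pattern $(Z,B)$, then $x+ty$ has perturbed pattern $(Z',B')$ for all small $t$. Let $F_t$ be the perturbed face of this pattern. We have just seen that every point of $F$ is a limit of points of $F_t$. Conversely, the unperturbed pattern of any limit point contains $(Z',B')$. That point then satisfies the equations of $(Z,B)$, and so it lies in $F$. Thus $F_t\to F$.

Distinct faces $F$ give distinct faces $F_t$ for small $t$. Step~1 and lower semicontinuity now give~\eqref{eq:system}.

\textbf{Step 3: ties.} Take $\psi_k=x_k$ and $\eta>0$. For each listed rule, with matrix $u$, use the two groups $(u(\cdot,a))_a$ and $(u(\cdot,a)+\eta\ul(\cdot,a))_a$, so that $q=2r$. Given a stratum $G$, consider the pattern that has the zero coordinates of $G$, and the sets $B_g$ and $B_g^\star$ of $G$ in the two groups of each rule $g$.

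Every point with this pattern lies in $G$, because the follower's payoff is the same for all actions in $B_g$. Every point of $G$ has this pattern once $\eta$ is small enough. So the corresponding face tends to $\overline G$ as $\eta\to0$. Distinct strata have distinct patterns, and the lemma follows from~\eqref{eq:system} and lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:corners}]
Append the rules $f_\theta$, $\theta\in S$, to the list that defines $\cP$. The new list has $r\le(m+1)K$ rules.

Let $P=G\cap H$ be a piece, and suppose that $C=\{x\in P:f_S(x)=a\}$ has the same dimension as $P$. By Lemma~\ref{lem:basic}(ii), the relative interior of $C$ lies in one stratum $G'\subseteq G$ of the new list. Also $G'\cap H\subseteq C$. Hence $\overline C=\overline{G'\cap H}$, and this polytope has at most $\nu(\overline{G'})$ vertices.

The stratum $G'$ determines both $P$ and $a$. By Lemma~\ref{lem:overlay}, the number of true corners is at most
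\[
m3^d\binom{2(m+1)Kn+m}{d}\le m\Big(\frac{3e\,(2(m+1)Kn+m)}{d}\Big)^d\le m(21e\,Kn)^d\le N,
\]
where we used $m+1\le3d$ and $m/d\le2\le Kn$.

Finally, $f$ is constant on each of its own strata, and each stratum has $\nu\ge1$. The same bound therefore limits the number of values of $f$.
\end{proof}

\end{document}
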